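\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\def\m{{\bf m}}
\def\n{{\bf n}}
\def\j{{\bf j}}
\def\k{{\bf k}}
\def\g{\gamma}
\def\eps{\varepsilon}
\def\vt{\vartheta}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\title{Short Proofs of Two Multivariable Biorthogonality Relations\\ of Gasper and Rahman}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gasper and Rahman found a $q$-analogue
\[
\int_{-\pi}^{\pi}\cdots\int_{-\pi}^{\pi}P_\n\,\bar P_\m\,w^{(p)}\,d\theta_1\cdots d\theta_p=0,
\qquad n_1+\cdots+n_p\ne m_1+\cdots+m_p,
\]
of Tratnik's biorthogonality for multivariable Wilson polynomials, a formula for this integral at equal degrees, and a discrete relation of $q$-Racah type,
\[
\sum_{x=0}^N\sum_{y=0}^N w_N(x,y)F_{m,n}(x,y)G_{m',n'}(x,y)=\nu_{m,n}\delta_{m,m'}\delta_{n,n'}.
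\]
We prove all three without using any transformation formula for basic hypergeometric series. In the continuous case the Fourier coefficients of the factors of the weight telescope, and the biorthogonality then comes from the finite $q$-binomial theorem. In the discrete case $w_NF_{m,n}$ is a first difference of a function of the same kind, so that summation by parts gives the biorthogonality and the norm together. Two constants in the original statements are corrected.
\end{abstract}

\section{Introduction}

The Wilson polynomials \cite{Wi} have $q$-analogues, due to Askey and Wilson \cite{AW}, whose weight function has the total mass
\begin{equation}\label{AW}
\frac1{2\pi}\int_{-\pi}^{\pi}\frac{(e^{2i\theta},e^{-2i\theta})_\infty\,d\theta}
{\prod_{r=1}^4(t_re^{i\theta},t_re^{-i\theta})_\infty}
=\frac{2(t_1t_2t_3t_4)_\infty}{(q)_\infty\prod_{r<s}(t_rt_s)_\infty},\qquad |t_r|<1.
\end{equation}
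Here $0<|q|<1$, and we use the notation of \cite{GR} with the base omitted: $(a)_\infty=\prod_{i\ge0}(1-aq^i)$, $(a)_n=(a)_\infty/(aq^n)_\infty$ for every integer $n$, and $(a,b,\dots)_n=(a)_n(b)_n\cdots$. Tratnik \cite{Tr} extended the Wilson polynomials to biorthogonal systems in $p$ variables. Gasper and Rahman \cite{GRb} found a $q$-analogue of one of his relations, and also a discrete biorthogonal system in two variables. Our purpose is to give simple proofs of both results.

Let $0<|a_r|,|b_r|<1$ for $r=1,\dots,p$, let $|c|,|d|<1$ and $\beta\ne0$, and put
\[
z_r=e^{i\theta_r},\quad Z=\prod_r z_r,\quad A=\prod_r a_r,\quad B=\prod_r b_r,\quad
s_r=a_rb_r,\quad t=ABcd.
\]
Let $\beta_1=\beta$, $\beta_{r+1}=\beta_r/(a_rb_{r+1})$, and
\[
\vt(x)=(x,q/x)_\infty,\qquad f(z;a,b,\beta)=\frac{\vt(\beta z)}{(az,b/z)_\infty}.
\]
The weight function of \cite{GRb} is
\begin{equation}\label{wp}
w^{(p)}=\frac1{(2\pi)^p}\,
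\frac{(Z^2,Z^{-2})_\infty}{(A/Z,BZ,cZ,c/Z,dZ,d/Z)_\infty\,\vt(\beta b_1Z/B)}
\prod_{r=1}^pf(z_r;a_r,b_r,\beta_r).
\end{equation}
We write $g\cdot h$ for the integral of $ghw^{(p)}$ over $[-\pi,\pi]^p$. As in \cite{GRb}, the integration over $\arg Z$ is done last. The order is immaterial unless $|\beta b_1/B|$ is an integer power of $|q|$, when the denominator of \eqref{wp} vanishes on the torus.

The sums of the components of the multi-indices $\j,\k,\m,\n$ are denoted by $J,K,M,N$, and we set $[\j,\k]=\sum_{r<s}j_rk_s$. With
\[
\Phi_\j=(A/Z)_J\prod_r(a_rz_r)_{j_r}\Big(\frac{z_r}{b_r}\Big)^{j_1+\cdots+j_{r-1}},\qquad
\bar\Phi_\k=(BZ)_K\prod_r\frac{(b_r/z_r)_{k_r}}{(a_rz_r)^{k_{r+1}+\cdots+k_p}},
\]
the two systems of Laurent polynomials are
\begin{align}
P_\n&=(Ac,Ad)_N\prod_r(s_r)_{n_r}\sum_{\j\le\n}
\frac{(tq^{N-1})_J}{(Ac,Ad)_J}\,q^{J-[\j,\n]}\,\Phi_\j\prod_r\frac{(q^{-n_r})_{j_r}}{(q,s_r)_{j_r}},\label{P}\\
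\bar P_\m&=(Bc,Bd)_M\prod_r(s_r)_{m_r}\sum_{\k\le\m}
\frac{(tq^{M-1})_K}{(Bc,Bd)_K}\,q^{K-[\m,\k]}\,\bar\Phi_\k\prod_r\frac{(q^{-m_r})_{k_r}}{(q,s_r)_{k_r}}.\label{Pbar}
\end{align}
The bar does not mean complex conjugation. In section 2 we obtain the total weight
\begin{equation}\label{W}
W:=1\cdot1=\frac{2(t)_\infty\prod_{r=2}^p\vt(b_r\beta_r)}
{(q)_\infty^p\,(Ac,Ad,Bc,Bd,cd)_\infty\prod_r(s_r)_\infty},
\end{equation}
and in section 3 we prove that
\begin{equation}\label{main1}
P_\n\cdot\bar P_\m=0\quad\text{if }N\ne M,
\end{equation}
while for $N=M$
\begin{equation}\label{diag}
\begin{split}
P_\n\cdot\bar P_\m={}&L\,(-1)^Nq^{-\binom N2}(tq^{N-1})^{n_p}\,
\frac{(tq^{N-1})_N\,(q)_{m_p}\,(s_pq^{1-N}/t)_{n_p}}{(t)_{N+m_p}\,(s_p)_{n_p}}\\
&\times\sum_{\k'\le\m'}q^{K'+[\n'-\m',\k']}\,
\frac{(tq^{N-1},tq^N/s_p)_{K'}}{(tq^{N+m_p},tq^{N-n_p}/s_p)_{K'}}
\prod_{r=1}^{p-1}\frac{(q^{-m_r},s_rq^{n_r})_{k_r}}{(q,s_r)_{k_r}}.
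\end{split}
\end{equation}
Here a prime on a multi-index deletes its last component, $K'=K-k_p$,
\[
L=W\,(Ac,Ad)_N(Bc,Bd)_M\prod_r(s_r)_{n_r}(s_r)_{m_r},
\]
and removable singularities are filled in by continuity. Formula \eqref{diag} is \cite[(4.14)]{GRb} with the factor $q^{-m_p}$ printed there corrected to $(q)_{m_p}$. With this correction the case $p=1$ is the Askey--Wilson norm. In the version \cite[(1.23)]{GRb} the factors between $L$ and the sum are missing.

\smallskip
The discrete system of \cite{GRb} has its origins in the work of Rahman \cite{Ra} and Rosengren \cite{Ro}, and its notation is independent of the above. Fix an integer $N\ge0$ and generic parameters $\alpha,c,\g,\g'$, and put $a=\g\g'q^{-N-1}/\alpha c$, $b=cq^{-N}$. The weight function is
\begin{equation}\label{wN}
\begin{split}
w_N(x,y)={}&\frac{(\alpha q/\g\g',\g'/c,\alpha cq/\g')_N}{(\alpha q,1/c,\alpha cq/\g\g')_N}\,
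\frac{(1-aq^{2x})(a,\g)_x}{(1-a)(q,aq/\g)_x}\,
\frac{(1-bq^{2y})(b,\g')_y}{(1-b)(q,bq/\g')_y}\\
&\times\frac{(1/c)_{x-y}(q^{-N})_{x+y}}{(\g\g'/\alpha c)_{x-y}(\g\g'q^{-N}/\alpha)_{x+y}}\,
\alpha^{-x}(\g')^{x-y}.
\end{split}
\end{equation}
For $m+n\le N$, the range in which the denominators $(q^{-N})_{m+n}$ do not vanish, let
\begin{equation}\label{F}
\begin{split}
F_{m,n}={}&\frac{(\alpha q^{N+1-x-y}/\g\g')_{m+n}(\alpha cq^{1+y-x}/\g\g')_m(q^{x-y}/c)_n}
{(q^{-N})_{m+n}(1/c)_m(\alpha cq/\g\g')_n}\,c^{n-m}q^{mx+ny}\\
&\times\sum_{i=0}^m\sum_{j=0}^n
\frac{(q^{-m},\g q^x,aq^x)_i\,(q^{-n},\g'q^y,bq^y)_j\,(\g\g'q^{-m-n}/\alpha)_{i+j}\;q^{i+j}}
{(q,\g,\g\g'q^{x-y-m}/\alpha c)_i(q,\g',cq^{1+y-x-n})_j(\g\g'q^{x+y-N-m-n}/\alpha)_{i+j}},
\end{split}
\end{equation}
\begin{equation}\label{G}
G_{m,n}=\sum_{i=0}^m\sum_{j=0}^n
\frac{(q^{-m},q^{-x},aq^x)_i\,(q^{-n},q^{-y},bq^y)_j\,(\alpha q^{m+n})_{i+j}}
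{(q,\g,\g'q^n/c)_i\,(q,\g',\alpha cq^{m+1}/\g')_j\,(q^{-N})_{i+j}}\,q^{i+j}.
\end{equation}
In sections 4--6 we prove that
\begin{equation}\label{main2}
\sum_{x=0}^N\sum_{y=0}^Nw_N(x,y)F_{m,n}(x,y)G_{m',n'}(x,y)=\nu_{m,n}\delta_{m,m'}\delta_{n,n'},
\end{equation}
where
\begin{equation}\label{nu}
\nu_{m,n}=\frac{1-\alpha}{1-\alpha q^{2m+2n}}\,
\frac{(q,\alpha cq/\g')_m(q,\g'/c)_n(\alpha q/\g\g',\alpha q^{N+1})_{m+n}}
{(\g,1/c)_m(\g',\alpha cq/\g\g')_n(\alpha,q^{-N})_{m+n}}\,c^{n-m}.
\end{equation}
Formula \eqref{F} is \cite[(1.25)]{GRb}, with a misprinted $M$ read as $m$. The constant \cite[(1.28)]{GRb} has an additional factor $q^{mn}$, so it belongs to $q^{mn}F_{m,n}$; see the end of section 6.

\smallskip
The only earlier proofs known to us are those in \cite{GRb}. There \eqref{main1} is reached through $p-1$ successive Askey--Roy integrations and $p-1$ rounds of a ${}_3\phi_2$ transformation. The proof of \eqref{main2} applies Sears' transformation six times and then evaluates a sixfold sum with the help of a Karlsson--Minton type formula. We need no transformations. Apart from \eqref{AW}, we quote only Ramanujan's ${}_1\psi_1$ sum \eqref{psi}, the terminating ${}_6\phi_5$ sum \eqref{65}, and the elementary formulas \cite[(II.4), (II.6), (II.12)]{GR}
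\begin{gather}
\sum_{k=0}^m\frac{(q^{-m})_k}{(q)_k}z^k=(zq^{-m})_m,\qquad
\sum_{k=0}^m\frac{(q^{-m},u)_k}{(q,v)_k}q^k=\frac{(v/u)_m}{(v)_m}u^m,\label{elem}\\
\sum_{k=0}^n\frac{(q^{-n},u,v)_k}{(q,w,uvq^{1-n}/w)_k}q^k=\frac{(w/u,w/v)_n}{(w,w/uv)_n}.\label{saal}
\end{gather}

The methods have well-known ancestors. Attaching factors to the weight in order to compute moments goes back to \cite{Wi,AW} and is also the first step in \cite{GRb}. Our use of Fourier coefficients follows Askey and Roy \cite{AR}, who adapted Titchmarsh's proof of Barnes' lemma. Sections 5 and 6 carry over to two variables the shift operator proof of the Askey--Wilson orthogonality given by Kalnins and Miller \cite{KM}. They show that $F_{m,n}$ and $G_{m,n}$ behave like Appell's Rodrigues-type and monic polynomials on the triangle \cite{AK}. For bivariate Rodrigues formulas on $q$-linear lattices see \cite{AAGR}, and for divided differences of bivariate Racah polynomials see \cite{TGFGA}. What we add is the vanishing argument of section 3 and the observation that the double series \eqref{F} satisfies a Rodrigues recursion just as it stands.

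\section{Calculation of the moments of $w^{(p)}$}

We shall show that, with $W$ denoting the right side of \eqref{W},
\begin{equation}\label{mom}
\Phi_\j\cdot\bar\Phi_\k=W\,q^{[\j,\k]}\,\frac{(Ac,Ad)_J(Bc,Bd)_K}{(t)_{J+K}}\prod_r(s_r)_{j_r+k_r}.
\end{equation}
The case $\j=\k={\bf 0}$ is \eqref{W}. Ramanujan's sum \cite[(II.29)]{GR} can be written as the Laurent expansion
\begin{equation}\label{psi}
f(z;a,b,\beta)=\frac{\vt(\beta/a)}{(q,ab)_\infty}\sum_{\nu=-\infty}^\infty
\frac{(b\beta q^\nu)_\infty}{(\beta q^\nu/a)_\infty}(az)^\nu,
\qquad |b|<|z|<1/|a|,\quad \beta/a\notin q^{\mathbb Z}.
\end{equation}
Put $\lambda_0=b_1\beta$ and $\lambda_r=\lambda_{r-1}/s_r$, so that $\beta_r/a_r=\lambda_r$, $b_r\beta_r=\lambda_{r-1}$ and $\beta b_1/B=A\lambda_p$. Also put $u_r=j_1+\cdots+j_{r-1}$ and $v_r=k_{r+1}+\cdots+k_p$.

Apart from a function of $Z$ alone, $\Phi_\j\bar\Phi_\k w^{(p)}$ is the product of the functions
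\[
g_r(z_r)=b_r^{-u_r}a_r^{-v_r}z_r^{u_r-v_r}f(z_r;a_rq^{j_r},b_rq^{k_r},\beta_r).
\]
The integral of this product with $Z$ fixed is the convolution $g_1*\cdots*g_p$ on the unit circle, whose Fourier coefficients are the products of those of the $g_r$. For generic $\beta$, by \eqref{psi}, the $\nu$th coefficient of $g_r$ is
\[
\frac{\vt(\lambda_rq^{-j_r})\,s_r^{-u_r}q^{j_r(v_r-u_r)}}{(q,s_rq^{j_r+k_r})_\infty}\;
\frac{(\lambda_{r-1}q^{\nu-u_r+v_{r-1}})_\infty}{(\lambda_rq^{\nu-u_{r+1}+v_r})_\infty}\,(a_rq^{j_r})^\nu .
\]
In the product over $r$ the second fraction telescopes to $(\lambda_0q^{\nu+K})_\infty/(\lambda_pq^{\nu-J})_\infty$. For the first fraction we use
\[
\vt(\lambda q^{-j})=(-\lambda)^jq^{-\binom{j+1}2}\vt(\lambda),\qquad
\prod_r\lambda_r^{j_r}s_r^{-u_r}=\lambda_p^J,\qquad
\sum_r\Big\{\binom{j_r+1}2+j_ru_r\Big\}=\binom{J+1}2,
\]
which show that its numerators multiply to $q^{[\j,\k]}\vt(\lambda_pq^{-J})\prod_{r=1}^{p-1}\vt(\lambda_r)$. Comparing with \eqref{psi} again, we get
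\begin{equation}\label{conv}
\frac1{(2\pi)^{p-1}}\int\prod_rg_r(z_r)\,d\theta_2\cdots d\theta_p
=q^{[\j,\k]}\,\frac{(q,ABq^{J+K})_\infty\prod_{r=1}^{p-1}\vt(\lambda_r)}{\prod_r(q,s_rq^{j_r+k_r})_\infty}\,
f(Z;Aq^J,Bq^K,A\lambda_p),
\end{equation}
where $z_1=Z/(z_2\cdots z_p)$. By continuity this holds for every $\beta\ne0$. The factor $\vt(A\lambda_pZ)$ on the right cancels the one in the denominator of \eqref{wp}. What remains is the integral \eqref{AW} with parameters $Aq^J,Bq^K,c,d$, and its value gives \eqref{mom}.

\section{Biorthogonality of $P_\n$ and $\bar P_\m$}

For a function $g$ of one variable let
\[
S_{\m,\j}(g)=\sum_{\k\le\m}g(q^K)\,q^{K+[\j-\m,\k]}\prod_r\frac{(q^{-m_r})_{k_r}}{(q)_{k_r}}\,(s_rq^{k_r})_{j_r}.
\]
The whole section rests on the fact that
\begin{equation}\label{van}
S_{\m,\j}(g)=0\quad\text{if $g$ is a polynomial of degree less than $M-J$.}
\end{equation}
To prove it, expand $g(q^K)\prod_r(s_rq^{k_r})_{j_r}$ into monomials $q^{\ell K}\prod_rq^{i_rk_r}$, where $0\le\ell<M-J$ and $0\le i_r\le j_r$. For such a monomial put
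\[
e_r=\ell+j_1+\cdots+j_{r-1}+i_r,\qquad \mu_r=m_1+\cdots+m_r,\qquad\mu_0=0.
\]
The sum over $\k$ splits into single sums, and by the first formula in \eqref{elem} it equals
\[
\prod_r\sum_{k=0}^{m_r}\frac{(q^{-m_r})_k}{(q)_k}\,q^{k(1+e_r-\mu_{r-1})}
=\prod_r(q^{1+e_r-\mu_r})_{m_r}.
\]
The $r$th factor is zero when $\mu_{r-1}\le e_r<\mu_r$. Since $0\le e_1\le\cdots\le e_p<\mu_p$, the least $r$ with $e_r<\mu_r$ satisfies this condition. This proves \eqref{van}.

By \eqref{P}, \eqref{Pbar} and \eqref{mom},
\begin{equation}\label{double}
P_\n\cdot\bar P_\m=L\sum_{\j,\k}\frac{(tq^{N-1})_J(tq^{M-1})_K}{(t)_{J+K}}\,
q^{J+K+[\j,\k]-[\j,\n]-[\m,\k]}
\prod_r\frac{(q^{-n_r})_{j_r}(q^{-m_r})_{k_r}(s_r)_{j_r+k_r}}{(q,s_r)_{j_r}(q,s_r)_{k_r}}.
\end{equation}
The sum is unchanged if $(\j,\n)$ is interchanged with $(\k,\m)$ and the order of the subscripts $1,\dots,p$ is reversed. So we may assume that $N\le M$, and also that $M\ge1$, the case $N=M=0$ being \eqref{W}. The sum over $\k$ is then $S_{\m,\j}(g_J)$, where
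\[
g_J(q^K)=\frac{(tq^{M-1})_K}{(t)_{J+K}},\qquad\text{that is,}\qquad
g_J(\xi)=\frac{(tq^J\xi)_{M-1-J}}{(t)_{M-1}}.
\]
For $J<M$ this is a polynomial of degree at most $M-1-J$, so the sum vanishes by \eqref{van}. Since $J\le N$, we have proved \eqref{main1}.

\medskip
If $N=M$, only the term $\j=\n$ survives, and \eqref{double} becomes
\begin{equation}\label{top}
P_\n\cdot\bar P_\m=L\,\frac{(-1)^Nq^{-\binom N2}(tq^{N-1})_N}{(t)_{N-1}\prod_r(s_r)_{n_r}}\;
S_{\m,\n}\Big(\frac1{1-tq^{N-1}\xi}\Big).
\end{equation}
To obtain \eqref{diag} we carry out the sum over $k_p$, assuming as we may that $t\ne0$. Put $\zeta=q^{k_p}$ and $u=tq^{N-1+K'}$. As $[\n-\m,\k]=[\n'-\m',\k']+k_p(m_p-n_p)$, the factors of the summand that contain $k_p$ are
\[
\frac{(q^{-m_p})_{k_p}}{(q)_{k_p}}\,q^{k_p}\,\frac{h(\zeta)}{1-u\zeta},\qquad
h(\zeta)=\zeta^{m_p-n_p}(s_p\zeta)_{n_p}.
\]
We may replace $h(\zeta)$ by $h(1/u)$. Indeed, the error is a linear combination of the quotients $(\zeta^e-u^{-e})/(1-u\zeta)$ with $m_p-n_p\le e\le m_p$.
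\begin{itemize}
\item If $e\ge0$, the quotient is a polynomial in $\zeta$ of degree less than $m_p$. The sum over $k_p$ annihilates it, by \eqref{van} in one variable.
\item If $e<0$, it is a polynomial in $u$ of degree less than $n_p-m_p=\sum_{r<p}(m_r-n_r)$. The sum over $\k'$ annihilates it, by \eqref{van} for $S_{\m',\n'}$.
\end{itemize}
After the replacement, the second formula in \eqref{elem}, with $v=uq$, evaluates the sum over $k_p$ as
\[
\frac{(q)_{m_p}\,u^{n_p}(s_p/u)_{n_p}}{(u)_{m_p+1}}
=\frac{(q)_{m_p}(tq^{N-1})^{n_p}(s_pq^{1-N}/t)_{n_p}}{(tq^{N-1})_{m_p+1}}\;
\frac{(tq^{N-1},tq^N/s_p)_{K'}}{(tq^{N+m_p},tq^{N-n_p}/s_p)_{K'}}.
\]
Inserting this in \eqref{top} and using $(sq^k)_n/(s)_n=(sq^n)_k/(s)_k$, we get \eqref{diag}.

\section{Calculation of the moments of $w_N$}

Both sides of \eqref{main2} are rational in the parameters, so we may treat $a,b,\g,\g'$ as indeterminates. Put
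\begin{equation}\label{par}
c=bq^N,\quad c'=aq^N,\quad \sigma=\frac1{cc'},\quad \eps=\frac{\g'}c,\quad\eps'=\frac\g{c'},
\qquad\text{so that}\quad\alpha q=\eps\eps'=\g\g'\sigma.
\end{equation}
Then \eqref{wN} reads
\begin{equation}\label{wsym}
w_N(x,y)=\omega\,d_a(x)\,d_b(y)\,E(x;a,\g)\,E(y;b,\g')\,C(x,y),
\end{equation}
where
\begin{gather*}
\omega=\frac{(\sigma,\eps,\eps')_N}{(1-a)(1-b)(\alpha q,1/c,1/c')_N},\qquad d_a(x)=q^{-x}-aq^x,\\
E(x;a,\g)=\frac{(a,\g)_x}{(q,aq/\g)_x}\Big(\frac q\g\Big)^x,\qquad
C(x,y)=\frac{(1/c)_{x-y}(q^{-N})_{x+y}}{(c'q)_{x-y}(acq)_{x+y}}\Big(\frac q\sigma\Big)^x.
\end{gather*}
These functions are defined for all integers $x,y$. We have $E(x;a,\g)=0$ for $x<0$ and $C(x,y)=0$ for $x+y>N$, so all sums may be taken over $\mathbb Z^2$. We write $\langle g\rangle=\sum_{x,y}w_Ng$.

The interchange
\begin{equation}\label{swap}
(x,m,a,\g)\longleftrightarrow(y,n,b,\g')
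\end{equation}
swaps $c,\eps$ with $c',\eps'$ and fixes $\alpha$, $\sigma$, $\omega$ and $G_{m,n}$. It also fixes $C$, because
\[
\frac{(1/c)_{x-y}}{(c'q)_{x-y}}=\frac{(1/c')_{y-x}}{(cq)_{y-x}}\Big(\frac q\sigma\Big)^{y-x}.
\]

The normalized $q$-Racah weight in one variable is
\begin{equation}\label{65}
\rho(x;a,u,v,M)=\frac{(aq/u,aq/v)_M}{(aq,aq/uv)_M}\,
\frac{(1-aq^{2x})(a,u,v,q^{-M})_x}{(1-a)(q,aq/u,aq/v,aq^{M+1})_x}\Big(\frac{aq^{M+1}}{uv}\Big)^x,
\qquad\sum_{x=0}^M\rho=1,
\end{equation}
the last equality being the ${}_6\phi_5$ sum \cite[(II.21)]{GR}. Cancelling factors, we find that
\begin{align*}
(q^{x-M},q^{-x-M}/a)_i\,\rho(x;a,u,v,M)
&=\frac{(q^{-M},uq^{-M}/a,vq^{-M}/a)_i}{(uvq^{-M}/a)_i}\,\rho(x;a,u,v,M-i),\\
(q^{-x},aq^x)_j\,\rho(x;a,u,v,M)
&=\frac{(q^{-M},u,v)_j}{(uvq^{-M}/a)_j}\,\rho(x-j;aq^{2j},uq^j,vq^j,M-j)
\end{align*}
for $i,j\le M$; it is enough to check $i=j=1$ and iterate. Hence
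\begin{equation}\label{rmom}
\sum_{x=0}^M(q^{x-M},q^{-x-M}/a)_i\,(q^{-x},aq^x)_j\,\rho
=\frac{(q^{-M})_{i+j}\,(uq^{-M}/a,vq^{-M}/a)_i\,(u,v)_j}{(uvq^{-M}/a)_{i+j}},
\end{equation}
both sides being zero when $i+j>M$.

Now for $0\le y\le N$ the weight factors as
\begin{equation}\label{fact}
w_N(x,y)=\rho(x;a,\g,q^{-y}/c,N-y)\,\rho(y;b,\g',\eps',N).
\end{equation}
Indeed, the two sides depend on $x$ in the same way. At $x=0$ they agree, because
\[
C(0,y)=\frac{(1/c',q^{-N})_y}{(cq,acq)_y}\Big(\frac q\sigma\Big)^y,\qquad
\frac{\rho(0;a,\g,1/c,N)}{\rho(0;a,\g,q^{-y}/c,N-y)}=\frac{(\eps',acq)_y}{(1/c',bq/\eps')_y}\,\g^{-y},
\]
and, on reversing the six products,
\[
\rho(0;a,\g,1/c,N)\,\rho(0;b,\g',\eps',N)
=\frac{(aq/\g,bq/\g',acq)_N}{(aq,bq,acq/\g\g')_N}=(1-a)(1-b)\,\omega.
\]
By \eqref{rmom}, the sum over $x$ of $(q^{-x},aq^x)_i$ against the first factor in \eqref{fact} is $(\g,q^{y-N},q^{-y-N}/b)_i/(\g\sigma)_i$. A second use of \eqref{rmom}, for the sum over $y$, gives
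\begin{equation}\label{dmom}
\big\langle(q^{-x},aq^x)_i\,(q^{-y},bq^y)_j\big\rangle
=\frac{(q^{-N})_{i+j}\,(\g,\eps)_i\,(\g',\eps')_j}{(\alpha q)_{i+j}}.
\end{equation}

From \eqref{G} and \eqref{dmom}, on summing over $j$ by \eqref{saal}, we obtain
\begin{align*}
\langle G_{m,n}\rangle
&=\sum_{i,j}\frac{(q^{-m},\eps)_i\,(q^{-n},\eps')_j\,(\alpha q^{m+n})_{i+j}}
{(q,\eps q^n)_i\,(q,\eps'q^m)_j\,(\alpha q)_{i+j}}\,q^{i+j}\\
&=(\eps')^n\frac{(q^m,\eps)_n}{(\eps'q^m,\alpha q)_n}
\sum_{i=0}^m\frac{(q^{-m},\alpha q^{m+n})_i}{(q,\alpha q^{n+1})_i}\,q^i .
\end{align*}
By \eqref{elem} the last sum is a multiple of $(q^{1-m})_m$, which is zero for $m\ge1$. If $m=0$ and $n\ge1$, then $(q^m)_n=0$. Thus
\begin{equation}\label{mean}
\langle G_{m,n}\rangle=\delta_{m,0}\,\delta_{n,0}.
\end{equation}

\section{Shift relations for $F_{m,n}(x,y)$ and $G_{m,n}(x,y)$}

For $N\ge1$, a superscript $+$ will indicate the substitution $(a,\g,N)\mapsto(aq,\g q,N-1)$, with $b$ and $\g'$ fixed. By \eqref{par} it sends
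\[
(c,\,c',\,\sigma,\,\eps,\,\eps',\,\alpha)\longmapsto(c/q,\,c',\,\sigma q,\,\eps q,\,\eps'q,\,\alpha q^2).
\]
Define the divided difference
\[
Dg(x,y)=\frac{g(x,y)-g(x+1,y)}{d_{aq}(x)}.
\]
Since $D(q^{-x},aq^x)_i=q^{-1}(1-q^i)(q^{-x},aq^{x+1})_{i-1}$, applying $D$ to \eqref{G} term by term gives
\begin{equation}\label{lower}
DG_{m,n}=\frac{(1-q^{-m})(1-\alpha q^{m+n})}{(1-q^{-N})(1-\g)(1-\eps q^n)}\,G^+_{m-1,n},
\end{equation}
where the right side is zero for $m=0$.

To treat $F_{m,n}$, put $U=q^{-x-y}/ac$, $V=q^{y-x}/c'$, $V'=q^{x-y}/c$, and
\begin{gather*}
X_i(x)=E(x;a,\g)\frac{(aq^x,\g q^x)_i}{(\g)_i}\,q^{-ix},\qquad
Y_j(y)=E(y;b,\g')\frac{(bq^y,\g'q^y)_j}{(\g')_j}\,q^{-jy},\\
C_{k,l}(x,y)=C(x,y)\,\frac{(U)_{k+l}(V)_k(V')_l}{(\sigma)_{k+l}}\,(aq^x)^k(bq^y)^l,\\
H_{m,n}(x,y)=\sum_{i=0}^m\sum_{j=0}^n\qb mi\qb nj X_i(x)\,Y_j(y)\,C_{m-i,n-j}(x,y),
\end{gather*}
where $\qb mi=(q)_m/\{(q)_i(q)_{m-i}\}$. The function $H_{m,n}$ has finite support and is invariant under \eqref{swap}. In \eqref{F} use the identity
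\[
\frac{(u)_M\,(q^{1-M}/v)_I}{(q^{1-M}/u)_I}=\frac{(u)_{M-I}\,(v)_M}{(v)_{M-I}}\Big(\frac uv\Big)^I
\]
with $(u,v,M,I)$ equal to $(U,\sigma,m+n,i+j)$, $(V,q,m,i)$ and $(V',q,n,j)$. As $UV=\sigma q^{-2x}/a$ and $UV'=\sigma q^{-2y}/b$, we get, term by term,
\begin{equation}\label{FH}
w_NF_{m,n}=\eta_{m,n}\,\omega\,d_a(x)d_b(y)H_{m,n},\qquad
\eta_{m,n}=\frac{c^{n-m}\,a^{-m}b^{-n}\,(\sigma)_{m+n}}{(q^{-N})_{m+n}(1/c)_m(1/c')_n}.
\end{equation}

We claim that for $m\ge1$
\begin{equation}\label{raise}
d_a(x)H_{m,n}(x,y)=\kappa\big\{H^+_{m-1,n}(x,y)-H^+_{m-1,n}(x-1,y)\big\},\qquad
\kappa=\frac{(1-a)(1-q^{-N})(1-1/c)}{1-\sigma}.
\end{equation}
The proof is the inductive step of a Leibniz rule for divided differences (compare \cite{Is}). We suppress $y$. Directly from the definitions, for all integers $x$,
\begin{align*}
X_{i+1}(x)&=\frac{(1-aq^{x+i})(1-\g q^{x+i})}{q^x(1-\g q^i)}X_i(x),\\
X_{i+1}(x-1)&=\frac{q^i(1-q^x)(\g-aq^x)}{q^x(1-\g q^i)}X_i(x),\\
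C_{k+1,l}(x+1)&=q^{k-x}\,\frac{(1-V'q^l)(1-q^{x+y-N})}{1-\sigma q^{k+l}}\,C_{k,l}(x),\\
C_{k+1,l}(x)&=aq^x\,\frac{(1-Uq^{k+l})(1-Vq^k)}{1-\sigma q^{k+l}}\,C_{k,l}(x).
\end{align*}
Subtracting in pairs, we find that the denominators cancel:
\begin{equation}\label{diffs}
\begin{split}
X_{i+1}(x)-X_{i+1}(x-1)&=(q^{-x}-aq^{x+i})\,X_i(x),\\
C_{k+1,l}(x+1)-C_{k+1,l}(x)&=(q^{k-x}-aq^x)\,C_{k,l}(x).
\end{split}
\end{equation}
The definitions also give
\[
X_i^+(x)=\frac{X_{i+1}(x)}{1-a},\qquad Y_j^+=Y_j,\qquad
C^+_{k,l}(x)=\frac{1-\sigma}{(1-q^{-N})(1-1/c)}\,C_{k+1,l}(x+1).
\]
So, with $k=m-1-i$ and $l=n-j$, the coefficient of $\qb nj Y_j$ on the right side of \eqref{raise} is
\begin{align*}
&\sum_i\qb{m-1}i\big\{X_{i+1}(x)C_{k+1,l}(x+1)-X_{i+1}(x-1)C_{k+1,l}(x)\big\}\\
&\qquad=\sum_i\qb{m-1}i\big\{(q^{k-x}-aq^x)X_{i+1}(x)C_{k,l}(x)+(q^{-x}-aq^{x+i})X_i(x)C_{k+1,l}(x)\big\},
\end{align*}
by \eqref{diffs}. Here the coefficient of $X_i(x)C_{m-i,l}(x)$ is
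\[
\qb{m-1}{i-1}(q^{m-i-x}-aq^x)+\qb{m-1}i(q^{-x}-aq^{x+i})=\qb mi\,d_a(x),
\]
by the two $q$-Pascal rules. This proves \eqref{raise}.

\section{Proof of (\ref{main2})}

Let
\[
T_{m,n}(g)=\omega\sum_{x,y}d_a(x)d_b(y)H_{m,n}(x,y)\,g(x,y).
\]
By \eqref{FH} the left side of \eqref{main2} is $\eta_{m,n}T_{m,n}(G_{m',n'})$, and by \eqref{wsym} we have $T_{0,0}(g)=\langle g\rangle$. For $m\ge1$, \eqref{raise} and a summation by parts in $x$ give
\[
T_{m,n}(g)=\frac{\kappa\omega}{\omega^+}\,T^+_{m-1,n}(Dg),\qquad
\frac{\kappa\omega}{\omega^+}=-aq\,\frac{(1-q^{-N})(1-\eps)(1-\eps')(1-\alpha q^{N+1})}{(\alpha q)_2}.
\]
There are no boundary terms, since $H^+_{m-1,n}$ has finite support in $\mathbb Z^2$. Hence, by \eqref{lower},
\begin{equation}\label{rec}
T_{m,n}(G_{m',n'})=aq^{1-m'}\,
\frac{(1-q^{m'})(1-\eps)(1-\eps')(1-\alpha q^{m'+n'})(1-\alpha q^{N+1})}
{(1-\g)(1-\eps q^{n'})(\alpha q)_2}\;T^+_{m-1,n}(G^+_{m'-1,n'}).
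\end{equation}
The interchange \eqref{swap} yields a companion formula that lowers $n$ and $n'$.

Apply \eqref{rec} $m$ times and its companion $n$ times. If $m>m'$ or $n>n'$, we meet a factor $1-q^0$ and the result is zero. Otherwise we arrive at a multiple of $\langle G_{m'-m,n'-n}\rangle$ with shifted parameters, and by \eqref{mean} this is zero unless $(m',n')=(m,n)$, when it equals $1$. In that case the factors from \eqref{rec} and its companion multiply to
\begin{align*}
T_{m,n}(G_{m,n})
&=a^m\frac{(q,\eps,\eps',\alpha q^{m+n},\alpha q^{N+1})_m}{(\g,\eps q^n)_m\,(\alpha q)_{2m}}\cdot
b^n\frac{(q,\eps q^m,\alpha q^{2m+n},\alpha q^{N+m+1})_n}{(\g')_n\,(\alpha q^{2m+1})_{2n}}\\
&=a^mb^n\,\frac{1-\alpha}{1-\alpha q^{2m+2n}}\,
\frac{(q,\eps')_m\,(q,\eps)_n\,(\alpha q^{N+1})_{m+n}}{(\g)_m\,(\g')_n\,(\alpha)_{m+n}}.
\end{align*}
Multiplication by $\eta_{m,n}$ gives \eqref{nu}, and the proof of \eqref{main2} is complete.

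\medskip
We close by accounting for the factor $q^{mn}$ in \cite[(1.28)]{GRb}. At the origin \eqref{raise} reads $(1-a)H_{m,n}(0,0)=\kappa H^+_{m-1,n}(0,0)$. Iterating this and its companion, and using \eqref{FH}, we find that
\[
F_{m,n}(0,0)=(\alpha q^{N+1}/\g\g')^m\,q^{Nn}.
\]
The transformed series \cite[(5.2)]{GRb}, from which the norm was computed there, takes $q^{mn}$ times this value at the origin. The two constants therefore differ only because the two series are normalized differently.

\begin{thebibliography}{99}

\bibitem{AK} P.~Appell and J.~Kamp\'e de F\'eriet,
{\it Fonctions hyperg\'eom\'etriques et hypersph\'eriques. Polyn\^omes d'Hermite},
Gauthier-Villars, Paris, 1926.

\bibitem{AAGR} I.~Area, N.~Atakishiyev, E.~Godoy and J.~Rodal,
{\it Linear partial $q$-difference equations on $q$-linear lattices and their bivariate $q$-orthogonal polynomial solutions},
arXiv:1305.3819.

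\bibitem{AR} R.~Askey and R.~Roy,
{\it More $q$-beta integrals},
Rocky Mountain J.\ Math.\ {\bf 16} (1986), 365--372.

\bibitem{AW} R.~Askey and J.A.~Wilson,
{\it Some basic hypergeometric orthogonal polynomials that generalize Jacobi polynomials},
Mem.\ Amer.\ Math.\ Soc.\ {\bf 319} (1985).

\bibitem{GR} G.~Gasper and M.~Rahman,
{\it Basic Hypergeometric Series}, 2nd ed.,
Cambridge University Press, 2004.

\bibitem{GRb} G.~Gasper and M.~Rahman,
{\it $q$-Analogues of some multivariable biorthogonal polynomials},
in Theory and Applications of Special Functions (M.E.H.~Ismail and E.~Koelink, eds.), Springer, 2005; arXiv:math/0410248. Equation numbers refer to the arXiv version.

\bibitem{Is} M.E.H.~Ismail,
{\it The Askey--Wilson operator and summation theorems},
Contemp.\ Math.\ {\bf 190} (1995), 171--178.

\bibitem{KM} E.G.~Kalnins and W.~Miller, Jr.,
{\it Symmetry techniques for $q$-series: Askey--Wilson polynomials},
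Rocky Mountain J.\ Math.\ {\bf 19} (1989), 223--230.

\bibitem{Ra} M.~Rahman,
{\it Discrete orthogonal systems corresponding to Dirichlet distribution},
Utilitas Math.\ {\bf 20} (1981), 261--272.

\bibitem{Ro} H.~Rosengren,
{\it Multivariable $q$-Hahn polynomials as coupling coefficients for quantum algebra representations},
Int.\ J.\ Math.\ Math.\ Sci.\ {\bf 28} (2001), 331--358.

\bibitem{TGFGA} D.D.~Tcheutia, Y.~Guemo Tefo, M.~Foupouagnigni, E.~Godoy and I.~Area,
{\it Linear partial divided-difference equation satisfied by multivariate orthogonal polynomials on quadratic lattices},
arXiv:1605.09280.

\bibitem{Tr} M.V.~Tratnik,
{\it Multivariable Wilson polynomials},
J.\ Math.\ Phys.\ {\bf 30} (1989), 2001--2011.

\bibitem{Wi} J.A.~Wilson,
{\it Some hypergeometric orthogonal polynomials},
SIAM J.\ Math.\ Anal.\ {\bf 11} (1980), 690--701.

\end{thebibliography}
\end{document}
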